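\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf THEOREM}
\newtheorem{lemma}{\bf LEMMA}
\newtheorem{proposition}{\bf PROPOSITION}
\newtheorem{corollary}{\bf COROLLARY}
\newtheorem{definition}{\bf Definition}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{When Is Universal D-Semifaithful Coding Possible?\\ A Single-Letter Formula for Arbitrary Families and Distortions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limiting minimax redundancy of variable-length, fixed-distortion (D-semifaithful) coding, measured from the rate-distortion function, for an arbitrary family of memoryless sources and an arbitrary single-letter distortion on infinite alphabets. At all distortion levels but at most two, the redundancy either is infinite at every block length or converges to a single-letter expression. For families of bounded rate, a fractional moment condition decides between the two cases. For weak universality we give a necessary and sufficient condition that covers stationary ergodic sources. Under squared error and similar distortions, the limit equals the lossless tail redundancy, whatever the distortion level. Under Hamming distortion it is zero or infinite. For bounded distortions with a finite cover, we determine the block length needed for redundancy $\epsilon$ up to a factor of order $\epsilon^{-2}$. This also gives the optimal rate $1/\sqrt n$ for coding that is universal over sources and distortion measures.
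\end{abstract}

\begin{IEEEkeywords}
Lossy compression, D-semifaithful codes, universal source coding, infinite alphabets, minimax redundancy, tail redundancy.
\end{IEEEkeywords}

\section{Introduction}
The first question of universal source coding \cite{dav} is which families of sources admit a universal code. On a finite alphabet, every family of memoryless sources does. On an infinite alphabet this fails \cite{kie,gyo}, and one wants to know where the boundary lies.

For lossless coding the boundary is known. Kieffer \cite{kie} characterized weak universality. Boucheron, Garivier and Gassiat \cite{bgg} characterized strong universality for envelope families. Hosseini and Santhanam \cite{hs} treated all memoryless families, by showing that the minimax redundancy per letter tends to a single-letter quantity, the tail redundancy.

For D-semifaithful coding \cite{os}, where every block must meet a distortion constraint, the question was studied by Silva and Piantanida \cite{sp}. They consider envelope families on the integers and distortions that grow with Euclidean distance. They prove that a summable envelope is necessary for strong universality, and that it is sufficient when the entropies are bounded. For a general family, their criterion asks for a sequence of partitions of the product spaces with two asymptotic properties. It therefore involves all block lengths, and it does not give the size of the redundancy when universality fails.

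\subsection{Contributions}
We give a single-letter answer for general families and distortions.
\begin{itemize}
\item Theorem \ref{t:main} is a formula for the limiting minimax redundancy. It needs no metric, compactness or reference letter. Theorem \ref{t:crit} decides when the redundancy is finite, for families of bounded rate.
\item Theorem \ref{t:weak} characterizes weak universality for stationary ergodic sources.
\item Theorem \ref{t:tail} and Corollary \ref{c:ham} evaluate the formula for norm-power and Hamming distortions. They settle the existence problem for every family under these distortions.
\item Theorem \ref{t:rate} is a finite block-length version for bounded distortions.
\end{itemize}
The main step is a converse. It turns any block code into a scheme that vector-quantizes finitely many reproduction letters and spells out the others one at a time, with no loss in minimax redundancy.

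\subsection{Related Work on Universal Lossy Coding}
Universal lossy codes for abstract alphabets were constructed in \cite{ngd,mp,kie}. Kieffer's hypotheses \cite{kie} are necessary and sufficient for noiseless and for fixed-rate coding; for variable-rate lossy coding he gives a sufficient condition. The general coding theorems of \cite{kz} assume scalar quantizers of finite entropy at the target distortion. Logarithmic redundancy terms are studied under regularity conditions in \cite{ys,zyw,fan}. Without such conditions, Mahmood and Wagner \cite{mw} place the finite-alphabet minimax redundancy between orders $n^{-1/2}$ and $n^{-1/2}\log^{3/2}n$.

Our proofs borrow several ideas. Separating frequent from rare letters is the censoring idea of \cite{bgg}, also used in \cite{sp}; we apply it to reproduction letters. Extracting a scalar code from a block code, and mixing countably many codes, go back to \cite{kie}. The role of rare letters in the lossless limit was identified in \cite{hs}. Quantization of distortion values appears in \cite{mw2}, and coding by distortion-ball probabilities in \cite{kz}. We also use type covering \cite{ck} and Maurey's sampling argument \cite{pis}.

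Section \ref{s:pre} fixes notation. Sections \ref{s:gen} and \ref{s:spec} state the results, Section \ref{s:proofs} proves them, and Section \ref{s:end} discusses their limits. Supporting lemmas are proved in the appendices.

\section{Main Definitions and Preliminaries}\label{s:pre}
The source alphabet $\X$ is a standard Borel space. The reproduction alphabet $\Y$ is countable; any sequence of codes uses only countably many letters. The distortion $\rho:\X\times\Y\to[0,\infty)$ is measurable, with $\inf_y\rho(x,y)=0$ for every $x$. Put $\rho_n(x^n,y^n)=\frac1n\sum_i\rho(x_i,y_i)$ and $\rho(x,F)=\inf_{y\in F}\rho(x,y)$. A word $y^n$ is \emph{admissible} for $x^n$ at level $d>0$ if $\rho_n(x^n,y^n)\le d$. Logarithms are natural, $h$ is the binary entropy, and $\E[Z;S]=\E[Z\mathbf 1_S]$.

\subsection{Codes and Length Functions}
\begin{definition}
A \emph{length function} on a countable set is a map $\lambda$ into $[0,\infty]$ with $\sum_ze^{-\lambda(z)}\le1$. An \emph{$n$-code at level $d$} consists of a measurable map $\phi:\X^n\to\Y^n$, with $\phi(x^n)$ admissible for every $x^n$, and a length function $\lambda$ on $\Y^n$. Its length is $L=\lambda\circ\phi$.
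\end{definition}

By Kraft's inequality this is equivalent to prefix coding, up to $O(1)$ nats per block. A length function on $\Y^n$ defines a code: choose the shortest admissible word. The \emph{mixture} $\min_j(\lambda_j-\log w_j)$ of length functions, with weights $w_j$ summing to one, is a length function. The set $\{\lambda\le t\}$ has at most $e^t$ elements.

For a length function $\ell$ on $\Y$, define
\[
\ell_u(x)=\min\{\ell(y):\rho(x,y)\le u\},\qquad
\ell_{m,u}(x^m)=\min\Big\{\sum_i\ell(y_i):\rho_m(x^m,y^m)\le u\Big\}.
\]
The \emph{trace} of an $n$-code at level $d$ is $\ell(y)=\log n+\inf\{\lambda(y^n):y\text{ occurs in }y^n\}$. It is a length function because a word contains at most $n$ letters. Every letter of $\phi(x^n)$ has trace at most $L(x^n)+\log n$, so
\begin{equation}\label{e:trace}
\ell_{nd}(x_i)\le L(x^n)+\log n,\qquad \ell_{n,d}(x^n)\le n\big(L(x^n)+\log n\big).
\end{equation}
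If $X_1,\dots,X_n$ are independent, then for any random word $Y^n$,
\begin{equation}\label{e:ind}
\E\lambda(Y^n)\ge H(Y^n)\ge\sum_iI(X_i;Y_i).
\end{equation}

\subsection{Minimax Redundancy}
Let $\Lambda$ be a family of laws on $\X$, each defining a memoryless source. The rate-distortion function is
\[
R(\mu,d)=\inf\{I(X;Y):X\sim\mu,\ \E\rho(X,Y)\le d\}.
\]
It is convex in $d$. So that redundancy is defined, we assume it is finite for each $\mu\in\Lambda$ and $d>0$. It need not be bounded over $\Lambda$. The minimax redundancy is
\[
r_n(\Lambda,d)=\inf_{n\text{-codes at level }d}\ \sup_{\mu\in\Lambda}\Big[\frac1n\E L(X^n)-R(\mu,d)\Big].
\]
The family is \emph{strongly universal} at $d$ if $r_n\to0$. We call $d$ a \emph{finite level} if $r_n(\Lambda,d)<\infty$ for some $n$.

In \cite{sp} the benchmark is the operational rate $R_n(\mu,d)=\frac1n\inf_\phi H(\phi(X^n))$. Write $r_n^{\op}$ for the corresponding redundancy. By (\ref{e:ind}), $r_n^{\op}\le r_n$, so all our upper bounds apply to it.

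\section{General Results on Universal D-Semifaithful Coding}\label{s:gen}
\subsection{Strong Universality}
\begin{definition}
A \emph{dictionary} $\D=(B,\ell,U)$ consists of a finite set $B\subset\Y$, a length function $\ell$ on $\Y$, and a peak distortion $U<\infty$. Let $Y^B=Y$ if $Y\in B$, and $Y^B=*$ otherwise. The \emph{cost} of a pair $(X,Y)$ is
\[
I(X;Y^B)+\E[\ell(Y);Y\notin B].
\]
Let $R_\D(\mu,d)$ be the infimum of the cost over pairs with $X\sim\mu$, $\E\rho(X,Y)\le d$ and $\rho(X,Y)\le U$ almost surely, with $\inf\emptyset=\infty$. Define
\begin{equation}\label{e:tau}
\tau(\Lambda,d)=\inf_{\D}\ \sup_{\mu\in\Lambda}\big[R_\D(\mu,d)-R(\mu,d)\big].
\end{equation}
\end{definition}

\begin{theorem}\label{t:main}
For every $\Lambda$ and $\rho$ there is $d_c\in[0,\infty]$ such that:
\begin{itemize}
\item[i)] for every $d>d_c$,
\[
\lim_{n\to\infty}r_n(\Lambda,d)=\inf_nr_n(\Lambda,d)=\tau(\Lambda,d)<\infty;
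\]
\item[ii)] for every $d\in(0,d_c)$ with at most one exception, $r_n(\Lambda,d)=\infty$ for all $n$.
\end{itemize}
\end{theorem}

The two cases can be told apart by a single-letter test. Put
\[
d_*=\inf\Big\{u>0:\ \sup_{\mu\in\Lambda}\E[\ell_u(X)^\alpha]<\infty\text{ for some length function $\ell$ and some }\alpha>0\Big\}.
\]

\begin{theorem}\label{t:crit}
Suppose $\sup_{\mu\in\Lambda}R(\mu,d)<\infty$. If $d<d_*$, then $r_n=\infty$ for all $n$. If $d>d_*$, then $\lim_nr_n=\inf_nr_n=\tau(\Lambda,d)\in[0,\infty]$. Hence, for $d\ne d_*$, the family is strongly universal at $d$ if and only if $d>d_*$ and $\tau(\Lambda,d)=0$.
\end{theorem}

Some remarks on these theorems:

{\bf 1:} Letters in $B$ are charged their mutual information. Letters outside $B$ are charged their full length in a fixed scalar code. Theorem \ref{t:main} says that joint coding of the rare letters cannot lower the minimax limit.

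{\bf 2:} Only a fractional moment is needed at the target distortion. A long block can reproduce a few expensive letters coarsely, so they cause trouble only when many occur together.

\subsection{Weak Universality}
In this subsection $\Lambda$ may be any family of stationary ergodic sources, and $R$ is the rate-distortion function of the process. The family is \emph{weakly universal} at $d$ if one sequence of codes at level $d$ has $\E L/n\to R(\mu,d)<\infty$ for every $\mu\in\Lambda$. Consider two conditions.
\begin{itemize}
\item $W(u)$: there is a length function $\ell$ on $\Y$ such that each $\mu\in\Lambda$ has $\E\ell_{m,u}(X^m)<\infty$ for some $m$.
\item $W_1(u)$: there is a length function $\ell$ on $\Y$ such that each $\mu\in\Lambda$ has $\E\ell_U(X)<\infty$ for some $U<\infty$, and $\E[\ell_u(X)^\alpha]<\infty$ for some $\alpha>0$.
\end{itemize}

\begin{theorem}\label{t:weak}
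Weak universality at $d$ implies $W(d)$, and it follows from $W(u)$ for any $u<d$. Thus $\Lambda$ is weakly universal at all levels if and only if $W(u)$ holds for all $u>0$. For memoryless sources the same statements hold with $W_1$ in place of $W$.
\end{theorem}

For a family with one member, this characterizes when the D-semifaithful coding theorem holds.

\section{Results for Specific Distortions}\label{s:spec}
\subsection{Norm-Power and Hamming Distortions}
\begin{definition}
The distortion is \emph{regular} if $\X$ has a measurable partition into cells $a=1,2,\dots$ such that, with $\rho(a,y)=\inf_{x\in a}\rho(x,y)$:
\begin{itemize}
\item[(a)] $K_s=\sup_y\sum_ae^{-s\rho(a,y)}<\infty$ for every $s>0$;
\item[(b)] for every $u>0$ there is $M_u<\infty$ such that each cell is covered within distortion $u$ by $M_u$ letters;
\item[(c)] for every $U$, the functions $\min\{\rho(\cdot,y),U\}$ are totally bounded in supremum norm on each finite union of cells.
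\end{itemize}
\end{definition}

One example is $\|x-y\|^r$, $r>0$, on $\mathbb R^k\times\mathbb Q^k$, with unit cubes as cells. Another is any distortion on the integers that grows faster than $\log|x-y|$, with singletons as cells. Let $A$ be the cell containing $X$, and let $p_\mu$ be its law. Put
\[
t_k(\mu,\ell)=\sum_{a>k}p_\mu(a)\big[\ell(a)+\log p_\mu(a)\big],\qquad
T(\Lambda)=\inf_\ell\limsup_{k\to\infty}\sup_{\mu\in\Lambda}t_k(\mu,\ell),
\]
where $\ell$ ranges over length functions on cells. This is the tail redundancy of \cite{hs}, that is, the limiting \emph{lossless} minimax redundancy of $A$.

\begin{theorem}\label{t:tail}
For a regular distortion, every family and every $d>0$, we have $T(\Lambda)\le r_n^{\op}\le r_n$ for all $n$, and $r_n\to T(\Lambda)$.
\end{theorem}

\begin{corollary}\label{c:ham}
Let $\X=\Y=\mathbb N$, with Hamming distortion and $0<d<1$. If $\sup_\mu\E[\ell(X)^\alpha]<\infty$ for some length function $\ell$ and some $\alpha>0$, then $r_n\to0$. Otherwise $r_n=\infty$ for all $n$.
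\end{corollary}

Some remarks on these results:

{\bf 1:} For a summable envelope $f$, the choice $\ell=-\log(f/\sum f)$ gives $T=0$. So, for regular distortions, the sources of finite entropy below $f$ form a strongly universal family. The uniform entropy bound in \cite[Th. 3]{sp} is not needed.

{\bf 2:} The family $\{\mu:\E\log X\le c\}$ on $\mathbb N$ has $T=c$. For the upper bound take $\ell(a)=(1+\epsilon)\log a+O(1)$. For the lower bound, any $\ell$ has $\ell(a)\ge\log a$ infinitely often; put mass $c/\log a$ at such an $a$ and the rest at $1$. Under squared error, this family therefore has limiting redundancy exactly $c$ at every level. Under Hamming distortion, $\{\mu:\E(\log X)^\alpha\le c\}$ is strongly universal for every $\alpha>0$.

\subsection{Rate of Convergence}
Let $R_B(\mu,d)$ be the rate-distortion function with reproductions restricted to $B$.

\begin{theorem}\label{t:rate}
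Suppose $\rho\le1$, and that a set $F$ of $M\ge2$ letters satisfies $\rho(x,F)\le u<d<1$ for all $x$. Put
\[
\tau_K=\inf_{B\supset F,\ |B|\le K}\ \sup_{\mu\in\Lambda}\big[R_B(\mu,d)-R(\mu,d)\big].
\]
There is $C$, depending only on $M$ and $d-u$, such that for every family and every $n\ge2$,
\[
\tau_{M^{2n}}-\frac{\log2}n\ \le\ r_n\ \le\ \inf_{K\ge M}\Big[\tau_K+C\sqrt{\frac{\log K}n}\Big],
\qquad r_n-r_n^{\op}\le C\sqrt{\frac{\log n}n}.
\]
\end{theorem}

Some remarks on Theorem \ref{t:rate}:

{\bf 1:} Let $K(\epsilon)$ be the least $K$ with $\tau_K\le\epsilon$. For $n\ge1/\epsilon$, the bound $r_n\le\epsilon$ requires $n\ge\log K(2\epsilon)/(2\log M)$. It holds once $n\ge4C^2\epsilon^{-2}\log K(\epsilon/2)$. The size of the source alphabet plays no role. The order $\sqrt{\log K/n}$ cannot be improved in general (Appendix \ref{a:sharp}).

{\bf 2:} Take $\X=\{v\in[0,1]^K:\min_yv_y=0\}$, $\rho(v,y)=v_y$ and $F=\Y=\{1,\dots,K\}$. An encoder that is told the distortion measure can map each source letter to its vector of distortions. This gives redundancy $O(n^{-1/2})$, uniformly over sources and distortion measures, which matches the lower bound of \cite{mw}. In that paper the convergence over both is proved without a rate.

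{\bf 3:} The limit can be positive and depend on $d$. Let $\X=\mathbb N\times\{0,1\}$ and $\Y=\{0,1,\dots,\infty\}$. Let $\rho((j,b),y)$ be $0$ if $b=\mathbf 1\{j>y\}$ and $1$ otherwise. For the family of all sources and $d<1/2$, we have $r_n\to\log2-h(d)$. Indeed, $F=\{0,\infty\}$ achieves this rate for every source. If $j\notin B$, the uniform law on $\{(j,0),(j+1,1)\}$ has $R=0$ and $R_B=\log2-h(d)$.

\section{Proofs of the Main Results}\label{s:proofs}
Call $\Lambda$ \emph{tight at $u$} if for each $\delta>0$ some finite $F$ has $\sup_\mu\mu\{\rho(x,F)>u\}\le\delta$. Define the peak-limited rate
\[
\bar R_U(\nu)=\inf\{I(X;Y):X\sim\nu,\ \rho(X,Y)\le U\text{ a.s.}\}.
\]
The following lemmas are proved in Appendix \ref{a:lem}.

\begin{lemma}\label{l:tight}
(a) Fix a length function $\lambda$ and $r<\infty$. Then $\PP(\lambda(Z)>t)\to0$ as $t\to\infty$, uniformly over all $Z$ with $\E\lambda(Z)\le H(Z)+r<\infty$.

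(b) $\Lambda$ is tight at every finite level.
\end{lemma}

\begin{lemma}\label{l:rep}
Let $\Lambda$ be tight at some $u<d$, and let $U\ge d$.

(a) There is $c<\infty$ with $R(\mu,d)\le\bar R_U(\mu)+c$ for all $\mu\in\Lambda$.

(b) For each $\epsilon>0$ there is $\eta\in(0,d)$ with the following property. For every dictionary $\D$ with peak $U$, some dictionary $\D'$ with peak $U$ satisfies $R_{\D'}(\mu,d-\eta)\le R_\D(\mu,d+\eta)+\epsilon$ for all $\mu\in\Lambda$.
\end{lemma}

\begin{lemma}\label{l:mom}
Let the $X_i$ be i.i.d.

(a) If $\E\ell_{m,u}(X^m)\le C$, then $\E\ell_{mu}(X)\le C$ and $\E[\ell_u(X)^{1/(2m)}]\le1+C^{1/m}$.

(b) If $\E\ell_U(X)\le C$, $\E[\ell_u(X)^\alpha]\le C$ and $u'>u$, then $\E\ell_{m,u'}(X^m)\le C'$, where $m$ and $C'$ depend only on $U,u,u',\alpha,C$.
\end{lemma}

\begin{lemma}[Type covering]\label{l:type}
For finite sets $\mathcal Z$ and $\mathcal A$ there are length functions $\kappa_n$ on $\mathcal A^n$ with the following property. For every $(z^n,a^n)$ there is a permutation $\sigma$ with $z_{\sigma(i)}=z_i$ for all $i$ and
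\[
\kappa_n(a_{\sigma(1)},\dots,a_{\sigma(n)})\le n\hat I(z^n;a^n)+O(\log n).
\]
Here $\hat I$ is empirical mutual information, and the constant depends only on $|\mathcal Z|$ and $|\mathcal A|$.
\end{lemma}

We also need a bound on the cost. Let $S\subset\X$ and $p=\mu(S)$, and suppose $Y\in B$ whenever $X\notin S$. Then
\begin{equation}\label{e:glue}
I(X;Y^B)+\E[\ell(Y);Y\notin B]\le(1-p)I(X;Y|S^c)+\E[\ell(Y);S]+h(p)+p\log2.
\end{equation}
To see this, condition on $\mathbf 1_S(X)$ and use $H(Y^B|S)\le\log2+\E[\ell(Y)\mathbf 1\{Y\in B\}|S]$.

\subsection{Theorem \ref{t:main} --- Converse}
\begin{proposition}\label{p:con}
If $\Lambda$ is tight at some $u<d$, then $r_n(\Lambda,d)\ge\tau(\Lambda,d)$ for every $n$.
\end{proposition}
\begin{IEEEproof}
Write $R=R(\mu,d)$. Fix an $n$-code with $\E L\le n(R+\gamma)$ for all $\mu\in\Lambda$, where $\gamma<\infty$. We show $\tau\le\gamma$.

Let $\ell$ be the trace of the code, $U=nd$ and $V=\ell_U$. Let $q(x)$ be a letter attaining $V(x)$. By (\ref{e:ind}), Lemma \ref{l:tight}(a) and (\ref{e:trace}), the tail probabilities of $L$ and of $V(X)$ vanish uniformly over $\Lambda$.

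\subsubsection{A lower bound on the length}
For thresholds $s<t$, put
\[
S_1=\{V\le s\},\qquad S_2=\{s<V\le t\},\qquad S_3=\{V>t\}.
\]
Let $p=\mu(S_3)$, $a=(1-p)^{n-1}$ and $b=\mu(S_1)^{n-1}$. Let $E_0$ be the event that no $X_i$ lies in $S_3$. Define
\[
C_0=\frac{1-p}n\E[L|E_0],\qquad C_3=\E[V;S_3],\qquad G(S)=\mu(S)\bar R_U(\mu(\cdot|S)),
\]
with $G(S)=0$ for null sets, and write $G_j=G(S_j)$. The quantizer $q$ gives $G_1\le s$ and $G_3\le C_3$. The letters are i.i.d.\ given $E_0$, so (\ref{e:ind}) gives $G(S_1\cup S_2)\le C_0$. Joining test channels on at most three sets adds at most $\log3$ to the mutual information. By Lemma \ref{l:rep}(a), there is therefore $c$, independent of $\mu,s,t$, such that
\begin{equation}\label{e:two}
R\le s+G_2+G_3+c,\qquad R\le C_0+G_3+c.
\end{equation}

Now condition on the \emph{pattern} of the block, which records the set $S_j$ containing each $X_i$. Given the pattern, the letters are independent.
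\begin{itemize}
\item Patterns with no letter in $S_3$ contribute $naC_0$ to $\E L$.
\item Patterns with one letter in $S_3$ and all others in $S_1$ contribute at least $nb(C_3-p\log n)$, by (\ref{e:trace}).
\item To each remaining pattern we apply (\ref{e:ind}). The pattern is of this kind with probability $1-a$ given $X_i\in S_2$, and with probability $1-b$ given $X_i\in S_3$. These patterns thus contribute at least $n(1-a)G_2+n(1-b)G_3$.
\end{itemize}
Put $\Delta_0=C_0-G_2$, $\Delta_3=C_3-G_3\ge0$ and $\gamma'=\gamma+p\log n$. Adding the contributions gives
\begin{equation}\label{e:key}
G_2+G_3+a\Delta_0+b\Delta_3\le R+\gamma'.
\end{equation}

\subsubsection{Removing the factors $a$ and $b$}
By (\ref{e:key}) and the first bound in (\ref{e:two}), $a\Delta_0\le s+c+\gamma'$. Hence $(1-a)\Delta_0\le\xi$, where $\xi=(1-a)(s+c+\gamma')/a$. Adding this to (\ref{e:key}) gives
\[
C_0+G_3+b\Delta_3\le R+\gamma'+\xi.
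\]
The second bound in (\ref{e:two}) now gives $b\Delta_3\le c+\gamma'+\xi$. Therefore
\[
C_0+C_3\le R+\gamma'+\xi+\frac{1-b}b(c+\gamma'+\xi).
\]
Fix $\epsilon>0$, and take $\eta$ from Lemma \ref{l:rep}(b). First choose $s$ so that $b$ is uniformly close to one. Then choose $t$ so that $p$ and $\xi$ are uniformly small. We obtain, for all $\mu\in\Lambda$,
\begin{equation}\label{e:sum}
C_0+C_3+h(p)+p\log2\le R+\gamma+\epsilon,\qquad pU\le\eta/2,\qquad\PP(E_0)\ge1/2.
\end{equation}

\subsubsection{The dictionary}
Let $B=\{\ell\le t'\}$ with $t'\ge t$, and let $\D=(B,\ell,U)$. We define a test channel for each $\mu$. On $S_3$, put $Y=q(X)$.

On $S_3^c$, let $(X,Y')$ have the law of $(X_J,\phi(X^n)_J)$ given $E_0$, where $J$ is an independent uniform index. This pair has mean distortion at most $d$ and peak at most $U$. By convexity and (\ref{e:ind}), $(1-p)I(X;Y'|S_3^c)\le C_0$. Put $Y=Y'$ if $Y'\in B$, and $Y=q(X)\in B$ otherwise.

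The replacement has conditional probability at most $\delta=2\sup_\mu\PP(L+\log n>t')$, and it takes at most $e^t$ values. For $\delta\le1/2$ it adds at most $h(\delta)+\delta t$ to the mutual information. Choose $t'$ so that this is at most $\epsilon$ and $\delta U\le\eta/2$.

The resulting channel has mean distortion at most $d+\eta$ and peak at most $U$. By (\ref{e:glue}) and (\ref{e:sum}), $R_\D(\mu,d+\eta)\le R+\gamma+2\epsilon$ for all $\mu$. Lemma \ref{l:rep}(b) gives $\tau\le\gamma+3\epsilon$.
\end{IEEEproof}

\subsection{Theorem \ref{t:main} --- Achievability}
\begin{proposition}\label{p:ach}
Let $\Lambda$ be tight at some $u<d$. Suppose an $m$-code $(\phi_0,\lambda_0)$ at a level $d'<d$ has $\sup_\mu[\E L_0-mR(\mu,d)]<\infty$. Then $\limsup_nr_n(\Lambda,d)\le\tau(\Lambda,d)<\infty$.
\end{proposition}
\begin{IEEEproof}
Proposition \ref{p:con} shows that $\tau<\infty$. Fix $\epsilon>0$. By Lemma \ref{l:rep}(b) there are a dictionary $(B,\ell,U)$, with $U\ge md$, and $\eta\in(0,d)$ such that each $\mu$ has a test channel satisfying
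\[
\rho(X,Y)\le U,\qquad\E\rho(X,Y)\le d-\eta,\qquad I(X;Y^B)+\E g(Y)\le R(\mu,d)+\tau+\epsilon.
\]
Here $g(y)=\ell(y)$ off $B$ and $g=0$ on $B$. Let $(X_i,Y_i)$ be i.i.d.\ copies of this pair. The $Y_i$ serve only in the analysis.

The function $\tilde\ell=g+\log(|B|+1)$ is a length function. Since $H(Y)\ge R(\mu,d)$, the difference $\E\tilde\ell(Y)-H(Y)$ is bounded over $\Lambda$. By Lemma \ref{l:tight}(a), some finite $B'\supset B$ has $h(\PP(Y\notin B'))\le\epsilon$ for all $\mu$.

\subsubsection{Typical blocks}
Put $Z=\varnothing$ if $Y\notin B'$. Otherwise let $Z$ be the vector
\[
\Big(\Big\lfloor\tfrac2\eta\min\{\rho(X,y),2U\}\Big\rfloor\Big)_{y\in B'}.
\]
Its alphabet is finite and does not depend on $\mu$. It is a function of $X$ and $\mathbf 1\{Y\in B'\}$, so $I(Z;Y^B)\le I(X;Y^B)+\epsilon$. Apply Lemma \ref{l:type} with $\mathcal A=B\cup\{*\}$, and define the length function
\[
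\lambda_1(y^n)=\kappa_n(y_1^B,\dots,y_n^B)+\sum_ig(y_i).
\]
Let $\sigma$ be the permutation given by the lemma for the pairs $(Z_i,Y_i^B)$, and let $\hat I$ be their empirical mutual information. Positions with $Z_i=\varnothing$ all have $Y_i^B=*$, so we may assume that $\sigma$ fixes them. By the definition of $Z$,
\[
\rho(X_i,Y_{\sigma(i)})\le\rho(X_{\sigma(i)},Y_{\sigma(i)})+\eta/2.
\]
So the word $(Y_{\sigma(i)})_i$ is admissible outside the event
\[
\mathcal E=\Big\{\sum_i\rho(X_i,Y_i)>n(d-\eta/2)\Big\}.
\]
Its length under $\lambda_1$ is at most $n\hat I+\sum_ig(Y_i)+O(\log n)$.

\subsubsection{Atypical blocks}
Split the block into sub-blocks of length $m$ and a shorter remainder. Use $\phi_0$ on the sub-blocks and $Y_i$ on the remainder. The total distortion is at most $nd'+mU$, so this word is admissible for large $n$. Let $\lambda_2$ charge $\lambda_0$ on each sub-block and $\tilde\ell$ on each remaining letter. The length of the word is at most $\sum_i\tilde\ell(Y_i)+\sum_jW_j$, where
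\[
W_j=\Big(L_0(\text{sub-block }j)-\sum_{i\in\text{sub-block }j}\tilde\ell(Y_i)\Big)^+.
\]

We claim that $\E W_1$ is bounded over $\Lambda$. Consider the shorter of the words $\phi_0(X^m)$ and $Y^m$. It has peak distortion at most $U$. Apply (\ref{e:ind}) to it, with the equal mixture of the two length functions, and then use Lemma \ref{l:rep}(a):
\[
\E\min\Big\{L_0,\sum_{i\le m}\tilde\ell(Y_i)\Big\}+\log2\ge m\bar R_U(\mu)\ge mR(\mu,d)-mc.
\]
Since $W_1$ is $L_0$ minus this minimum, the claim follows from the hypothesis on $L_0$.

On $\mathcal E$, the distortions $\rho(X_i,Y_i)$ outside sub-block $j$ sum to more than $n(d-\eta/2)-mU$. This last event is independent of $W_j$. By Chebyshev's inequality its probability is $o(1)$, uniformly in $\mu$ and $j$. Hence $\PP(\mathcal E)=o(1)$ and $\sum_j\E[W_j;\mathcal E]=o(n)$, uniformly.

\subsubsection{The code}
Take the equal mixture of $\lambda_1$ and $\lambda_2$, which does not depend on $\mu$. The shortest admissible word satisfies
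\[
L\le n\hat I+\sum_ig(Y_i)+O(\log n)+\mathbf 1_{\mathcal E}\Big[n\log(|B|+1)+\sum_jW_j\Big].
\]
Mutual information is uniformly continuous on a finite simplex, so $\E\hat I\le I(Z;Y^B)+o(1)$ uniformly. Thus $\E L/n\le R(\mu,d)+\tau+2\epsilon+o(1)$, uniformly over $\Lambda$.
\end{IEEEproof}

\subsection{Theorems \ref{t:main} and \ref{t:crit}, and Corollary \ref{c:ham}}
\begin{IEEEproof}[Proof of Theorem \ref{t:main}]
Let $d_c$ be the infimum of all $d$ such that $(0,d)$ contains two finite levels. Part ii) is then immediate.

For $d>d_c$, take finite levels $d''<d'<d$, and let $d_1\in(d'',d')$. The family is tight at $d''$. Take an $m$-code at level $d'$ with $\E L_0\le m(R(\mu,d')+\gamma)$ for all $\mu$. By Lemma \ref{l:rep}(a) and (\ref{e:ind}),
\[
R(\mu,d_1)\le\bar R_{md'}(\mu)+c\le R(\mu,d')+\gamma+c.
\]
Convexity gives $R(\mu,d')-R(\mu,d)\le(\gamma+c)(d-d')/(d'-d_1)$. So Propositions \ref{p:con} and \ref{p:ach} both apply.
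\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t:crit}]
If $r_n<\infty$, some $n$-code has bounded expected length. By (\ref{e:trace}) and Lemma \ref{l:mom}(a), $d\ge d_*$.

Now let $d_*<u<d'<d$. By Markov's inequality, $\Lambda$ is tight at $u$. Hence $r_n\ge\tau$, which settles the case $\tau=\infty$. If $\tau<\infty$, some dictionary has bounded cost over $\Lambda$. Its function $\tilde\ell$, defined as above, satisfies $\sup_\mu\E\tilde\ell_U(X)<\infty$. Mix it with a length function that has a bounded fractional moment at $u$. Lemma \ref{l:mom}(b) gives a code at level $d'$ with bounded expected length, so Proposition \ref{p:ach} applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{c:ham}]
Here $\ell_u=\ell$ for $u<1$. So $d_*=0$ if the moment condition holds, and $d_*=1$ otherwise. The moment condition and the finiteness of some $r_n$ each imply tightness, and hence bounded rates. By Theorem \ref{t:crit}, it remains to show that $\tau=0$ for a tight family. Choose a finite $B$ with $\sup_\mu\mu(B^c)\le\eta$. In any test channel, replace all outputs outside $B$ by one letter of $B$. This adds at most $\eta$ to the distortion and does not increase the information. Now apply Lemma \ref{l:rep}(b) with $U=1$.
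\end{IEEEproof}

\subsection{Theorem \ref{t:weak}}
\begin{IEEEproof}
Given a weakly universal sequence, mix the traces of its codes. By (\ref{e:trace}), the mixture satisfies $W(d)$.

Conversely, let $\ell$ satisfy $W(u)$ with $u<d$. Fix $\mu$, the corresponding $m$, and $\epsilon>0$. The function $V=\ell_{mu}$ is integrable, since $V(X_1)\le\ell_{m,u}(X^m)$. Also $R(\mu,u)<\infty$, so $R(\mu,\cdot)$ is continuous at $d$. Choose $t$ with $\E[V;V>t]\le\epsilon$. Then choose an integer $U\ge\max\{mu,2d\}$ with $h(d/U)+td/U\le\epsilon$.

We use the classical source coding theorem \cite[Ch. 7]{ber}. It states that, for a stationary ergodic source and a bounded distortion, finite block codebooks approach every point of the rate-distortion curve in rate and expected distortion. Apply it to $\rho'=\min\{\rho,U\}$ at a level slightly below $d$. We get $k$ and a finite $\mathcal C\subset\Y^k$ with
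\[
\log|\mathcal C|\le k(R(\mu,d)+\epsilon),\qquad\E\min_{y^k\in\mathcal C}\rho'_k(X^k,y^k)<d.
\]
Parse $X^n$ into $k$-blocks using the best of the $k$ offsets, and encode these with $\mathcal C$. Charge distortion $U$ to each of the at most $2k$ leftover positions. By the ergodic theorem for sliding blocks, the total $\rho'$-distortion is at most $nd$ with probability tending to one.

On that event, at most $nd/U$ positions are left over or have $\rho>U$. List these positions, and reproduce each within distortion $mu$ at length $V(X_i)$. The word is now admissible. Its description has length at most
\[
\log k+n(R(\mu,d)+\epsilon)+nh(d/U)+ntd/U+\sum_iV(X_i)\mathbf 1\{V(X_i)>t\},
\]
whose mean is at most $n(R(\mu,d)+3\epsilon)+\log k$.

Off that event, use the length function $\sum_i\ell(y_i)$. Take the words attaining $\ell_{m,u}$ on consecutive $m$-blocks, and the letters attaining $V$ on the remainder. The result is admissible for large $n$. By stationarity its length divided by $n$ is uniformly integrable, so this case contributes $o(n)$.

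The length functions used here depend only on $(\mathcal C,U)$, which ranges over a countable set. Their mixture, with weights independent of $n$, has $\limsup_n\E L/n\le R(\mu,d)$ for every $\mu$. The reverse inequality holds for every code. Finally, for memoryless sources, Lemma \ref{l:mom} gives $W(u)\Rightarrow W_1(u)\Rightarrow W(u')$ whenever $u'>u$.
\end{IEEEproof}

\subsection{Theorem \ref{t:tail}}
\begin{IEEEproof}
For each $y$, the map $a\mapsto s\rho(a,y)+\log K_s$ is a length function. Hence every pair $(X,Y)$ satisfies
\begin{equation}\label{e:slb}
H(A|Y)\le s\E\rho(X,Y)+\log K_s.
\end{equation}
Let $q_u$ be a scalar quantizer at level $u$ with at most $M_u$ letters per cell. Together with (\ref{e:slb}), it gives
\begin{equation}\label{e:sand}
H(A)-u-\log K_1\le R(\mu,u)\le R_n(\mu,u)\le H(A)+\log M_u.
\end{equation}
In particular $H(A)<\infty$. Write $S=\{A>k\}$ and $p=\mu(S)$. Then
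\begin{equation}\label{e:tk}
\E[\ell(A);S]-pH(A|S)=t_k(\mu,\ell)+p\log(1/p).
\end{equation}

\subsubsection{Lower bound}
Suppose an $n$-code has $\E L\le n(R_n(\mu,d)+\gamma)$ for all $\mu$. Let $\ell'$ be its trace. Each letter is within distortion $nd$ of at most $N=K_1e^{nd}$ cells. So
\[
\ell(a)=\log N+\inf\{\ell'(y):\rho(a,y)\le nd\}
\]
is a length function, and $\ell(A_i)\le L+\log(nN)$. Since $nR_n\le H(\phi(X^n))$, Lemma \ref{l:tight}(a) shows that $p\to0$ uniformly as $k\to\infty$.

Fix $j\le k$, and put $\theta=\PP(A\le j)^{n-1}$. Let $J=i$ if $A_i>k$ and all other cells are at most $j$. Let $J=0$ if there is no such $i$. Consider the quantizer that uses $\phi$ when $J=0$ and applies $q_d$ to each letter otherwise. Bounding its entropy gives
\[
nR_n\le H(J)+\E[L;J=0]+n\theta p\big[H(A|S)+n\log(jM_d)\big].
\]
On the other hand, $\E L\ge\E[L;J=0]+n\theta\,\E[\ell(A)-\log(nN);S]$. Subtracting and using (\ref{e:tk}) gives $\theta\,t_k(\mu,\ell)\le\gamma+o(1)$ as $k\to\infty$, uniformly in $\mu$. As $j\to\infty$, $\theta\to1$ uniformly. Thus $T\le\gamma$, and so $T\le r_n^{\op}$.

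\subsubsection{Upper bound}
Assume $T<\infty$, and choose $\ell$ with $\limsup_k\sup_\mu t_k(\mu,\ell)<T+\epsilon$. The log-sum inequality gives $t_k\ge p\log(p/\sum_{a>k}e^{-\ell(a)})$, so $p\to0$ uniformly. Mixing $\ell$ with an everywhere finite length function adds at most $p\log2$ to $t_k$, so we may take $\ell$ finite. Then $\E\ell(A)-H(A)$ is bounded over $\Lambda$. The letter $q_u(X)$ can be described with length $\ell(A)+\log M_u$. By (\ref{e:sand}) every level is finite, and Theorem \ref{t:main} gives $r_n\to\tau$. It remains to show $\tau\le T$.

By (\ref{e:sand}) and convexity, there is $\eta\in(0,1)$ such that each $\mu$ has a pair $(X,Y)$ with $\E\rho\le d-\eta$ and $I(X;Y)\le R(\mu,d)+\epsilon$. Apply (\ref{e:slb}) conditionally on $S$, with $s=\epsilon/d$:
\begin{equation}\label{e:split}
I(X;Y)\ge(1-p)I(X;Y|S^c)+pH(A|S)-\epsilon-p\log K_s.
\end{equation}
Take $k$ so large that $pd\le\eta/2$ for all $\mu$, and then take $U>d+1$. By (c), choose finitely many letters whose functions $\min\{\rho(\cdot,y),U\}$ form an $\eta/2$-net on $S^c$. Let $B$ consist of these letters and $q_d(S^c)$.

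Replace $Y$ by $q_d(X)$ if $X\in S$ or $\rho(X,Y)>U-1$. Otherwise replace it by its net letter. The new channel has peak at most $U$ and mean distortion at most $d$. The event $\rho(X,Y)>U-1$ has probability at most $d/(U-1)$, and $q_d$ takes at most $kM_d$ values on $S^c$. So, for large $U$, the information given $S^c$ grows by at most $\epsilon$.

Complete the dictionary with the description of $q_d$ given above. By (\ref{e:glue}), (\ref{e:tk}) and (\ref{e:split}), the cost exceeds $R(\mu,d)$ by at most
\[
t_k(\mu,\ell)+3\epsilon+2h(p)+p\log(2M_dK_s).
\]
Taking $k$ large gives $\tau\le T+5\epsilon$.
\end{IEEEproof}

\subsection{Theorem \ref{t:rate}}
\begin{IEEEproof}
For the lower bound, take any $n$-code. Whenever $L>n\log M$, use an admissible word of $F^n$ instead. After mixing with the uniform length function on $F^n$, no length grows by more than $\log2$. The new code uses a set $B\supset F$ of at most $M+nM^n\le M^{2n}$ letters. By (\ref{e:ind}), its expected length is at least $nR_B(\mu,d)$. This proves the lower bound.

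For the upper bounds, put $s_0=\log M/(d-u)$. All implied constants depend only on $M$ and $d-u$.

\subsubsection{Sparse output laws}
Fix $B\supset F$, a law $\nu$ on $\X$, and an integer $m\ge1$. Call a law on $B$ \emph{sparse} if it is the empirical law of $m$ letters or the uniform law on $F$. Let $\mathcal P$ be the set of points $(D(W\|Q|\nu),\E\rho)$, where $Q$ is sparse and $W$ is a channel with $W(y|x)\le e^{s_0}Q(y)$. Let $f(v)$ be the infimum of the first coordinate over the points of the convex hull of $\mathcal P$ whose second coordinate is at most $v$.

The function $f$ is convex, nonincreasing and nonnegative, and $f(u)\le\log M$. So it has a supporting line at $d$ with slope $-s$, for some $s\in[0,s_0]$. For sparse $Q$, the channel $W\propto Qe^{-s\rho}$ is allowed, and it gives
\[
f(d)+sd\le\Phi(Q):=-\int\log\sum_yQ(y)e^{-s\rho(x,y)}\,d\nu(x).
\]
Let $Q^*$ be the output law of any test channel into $B$ with distortion at most $d$. By the Gibbs variational formula, $\Phi(Q^*)\le I(X;Y)+sd$. Let $Q$ be the empirical law of $m$ samples from $Q^*$. The inner sum in $\Phi(Q)$ is unbiased, lies in $[e^{-s},1]$, and has variance at most $1/(4m)$. Taylor's formula gives $\E\Phi(Q)\le\Phi(Q^*)+e^{2s_0}/(8m)$. Hence $f(d)\le R_B(\nu,d)+O(1/m)$.

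By convexity, $f(d-\delta)\le f(d)+s_0\delta$ for $0\le\delta\le d-u$. Now use Carath\'eodory's theorem and the convexity of divergence. They give a convex combination $Q$ of three sparse laws and a channel $W\le e^{s_0}Q$ with
\begin{equation}\label{e:sparse}
\E\rho\le d-\delta,\qquad D(W\|Q|\nu)\le R_B(\nu,d)+O(1/m+\delta).
\end{equation}

\subsubsection{A code for individual sequences}
Let $|B|\le K$. We may assume $\log K\le n$ and $2/\sqrt n\le d-u$, since otherwise the codebook $F^n$ suffices. Apply (\ref{e:sparse}) to the empirical law $\nu$ of $x^n$, with $\delta=2/\sqrt n$ and $m=\lceil\sqrt{n/\log K}\,\rceil$.

Draw $Y_i\sim W(\cdot|x_i)$ independently. The total distortion has variance at most $n/4$. The sum $\sum_i\log(W(Y_i|x_i)/Q(Y_i))$ has variance at most $n(s_0^2+1)$, since $W\le e^{s_0}Q$ and $z\log^2z\le1$ on $[0,1]$. By Chebyshev's inequality, with probability at least $1/2$ the total distortion is at most $nd-1$ and this sum exceeds its mean by at most $2\sqrt{n(s_0^2+1)}$. A change of measure gives
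\begin{equation}\label{e:ball}
-\log Q^n\{y^n:n\rho_n(x^n,y^n)\le nd-1\}\le nR_B(\nu,d)+O(n/m+\sqrt n).
\end{equation}
Round the three weights of $Q$ up to multiples of $1/n$ and renormalize. The new law $\hat Q$ satisfies $Q^n\le e^3\hat Q^n$. It can be described in $O(m\log K+\log n)$ nats, and its support has at most $m'=3m+M$ letters.

Fix $\hat Q$. Round each $\rho(x_i,y)$, for $y$ in its support, up to a multiple of $1/n$. Consider the set of words on that support with rounded total distortion at most $nd$. These words are admissible, and they include those counted in (\ref{e:ball}). As $x^n$ varies, at most $(n+1)^{nm'}$ such sets arise. For each integer $j\ge1$, random sampling from $\hat Q^n$ and a union bound give a list of $\lceil e^j(nm'\log(n+1)+1)\rceil$ words that meets every such set of measure at least $e^{-j}$. Describe $\hat Q$, then $j$, then a position in the list. For every $x^n$ this gives
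\[
L(x^n)\le nR_B(\nu,d)+O\big(\sqrt{n\log K}\big).
\]

\subsubsection{Averaging}
Take a test channel $W$ into $B$ for $\mu$ at level $d$, with output law $Q$. Let $\hat d$ be its mean distortion under the empirical law $\nu$. Since $R_B(\nu,u)\le\log M$, the slope of $R_B(\nu,\cdot)$ on $[d,\infty)$ is at least $-s_0$. Hence
\[
R_B(\nu,d)\le D(W\|Q|\nu)+s_0(\hat d-d)^+.
\]
Taking expectations and optimizing over $W$ gives $\E R_B(\nu,d)\le R_B(\mu,d)+s_0/\sqrt n$. This proves the upper bound on $r_n$.

Finally, apply (\ref{e:sparse}) with $\nu=\mu$, $B=\Y$, $m=n$ and $\delta=0$. It shows that the family $\{\mu\}$ has $\tau_{3n+M}=O(1/n)$. The bound just proved then gives $R_n(\mu,d)\le R(\mu,d)+O(\sqrt{\log n/n})$, uniformly in $\mu$. This is the last assertion.
\end{IEEEproof}

\section{Discussion and Concluding Remarks}\label{s:end}
Whether distortion makes universal coding easier depends on the distortion measure. For regular distortions it does not change the limit at all. The agreement with the lossless condition observed in \cite{sp} for envelopes thus holds for every family. Under Hamming distortion rare letters can be discarded, and far larger families become universal. The threshold example shows a third behavior: the rates are bounded, yet no finite set of reproduction letters serves all sources. Formula (\ref{e:tau}) covers all three cases.

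Three points remain open. The general theorems do not decide what happens at the exceptional levels. For families of unbounded rate under a non-regular distortion, we have no single-letter expression for $d_c$. Finally, we identify the limit of $r_n^{\op}$ in the settings of Theorems \ref{t:tail} and \ref{t:rate}; for other distortions we only bound it from above.

\appendices
\section{Proofs of Lemmas \ref{l:tight}--\ref{l:type}}\label{a:lem}
\begin{IEEEproof}[Proof of Lemma \ref{l:tight}]
(a) Let $p=\PP(\lambda(Z)>t)$ and $\sigma_t=\sum_{\lambda(z)>t}e^{-\lambda(z)}$, so that $\sigma_t\to0$. The log-sum inequality gives $r\ge p\log(1/\sigma_t)-\log2$.

(b) Take an $n$-code at level $d$ with finite redundancy. By (a) and (\ref{e:ind}), some $t$ has $\PP(L>t)\le\delta^n$ for all $\mu$. Let $F$ be the finite set of letters occurring in words of length at most $t$. If $\rho(X_i,F)>d$ for every $i$, then $L>t$. So $\mu\{\rho(x,F)>d\}\le\delta$.
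\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{l:rep}]
Choose $\delta>0$ with $u'=u+\delta U<d$, and take $F$ from the definition of tightness. Let $(X,Y)$ have peak at most $U$. Toss an independent coin with success probability $\beta$. On success, if $\rho(X,F)\le u$, replace $Y$ by the nearest letter of $F$. Let $Z\in F\cup\{\varnothing\}$ record the replacement. The new pair has peak at most $U$ and mean distortion at most $(1-\beta)\E\rho(X,Y)+\beta u'$.

(a) Take $\beta=1$. The information grows by at most $H(Z)\le\log(|F|+1)$.

(b) Take $\beta\le1/2$ and $\eta=\beta(d-u')/2$. Mean distortion $d+\eta$ is then reduced to at most $d-\eta$. Form $\D'$ by keeping $B$ and mixing $\ell$ with the uniform length function on $F$, with weights $1-\beta$ and $\beta$. The new $Y^B$ is a function of the old one and $Z$. So the cost grows by at most
\[
h(\beta)+\beta\log|F|-\log(1-\beta)+\beta\log(|F|/\beta),
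\]
which tends to zero with $\beta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{l:mom}]
(a) In an admissible word, every letter has distortion at most $mu$ and some letter has distortion at most $u$. So $\ell_{mu}(X_1)$ and $\min_i\ell_u(X_i)$ are both at most $\ell_{m,u}(X^m)$. Hence $\PP(\ell_u(X)>t)\le(C/t)^{1/m}$. Integrating this bound gives the claim.

(b) Let $k=\lceil2/\alpha\rceil$ and $m\ge\max\{k,kU/(u'-u)\}$. Reproduce the $k$ letters with the largest $\ell_u(X_i)$ within $U$, and the others within $u$. The word is admissible at $u'$. Its length is at most $\sum_i\ell_U(X_i)+mZ$, where $Z$ is the $k$th largest of the $\ell_u(X_i)$. For $t\ge1$ we have $\PP(Z>t)\le2^mC^kt^{-2}$, so $\E Z\le1+2^mC^k$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{l:type}]
Fix a joint type with mutual information $\hat I$, and put $N=(n+1)^{|\mathcal Z||\mathcal A|}$. A uniform word from its $\mathcal A$-type class forms this joint type with a given compatible $z^n$ with probability at least $e^{-n\hat I}/N$. By a union bound, some list of $\lceil Ne^{n\hat I}(n\log|\mathcal Z|+1)\rceil$ words serves all such $z^n$. Describe the joint type and a position in its list. Two words with the same joint type with $z^n$ differ by a permutation that preserves $z^n$.
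\end{IEEEproof}

\section{Sharpness of the Rate in Theorem \ref{t:rate}}\label{a:sharp}
Let $n$ be large and $n\le K\le e^{n/64}$. Take $\Y=\{1,\dots,K\}$, $\X=\{x\in\{0,1\}^K:x_1\ne x_2\}$, $\rho(x,y)=x_y$ and $d=1/4$. Theorem \ref{t:rate} applies with $F=\{1,2\}$, $u=0$ and $\tau_K=0$. Let $\Lambda$ contain all sources.

Put $m=\lfloor\sqrt{n/(64\log K)}\rfloor$. From the letters $3,\dots,K$, form $m$ disjoint groups of size at least $\sqrt K$. Let $\Theta$ pick one letter from each group, independently and uniformly. Given $\Theta$, generate a source letter as follows: choose $Y$ uniformly among the picked letters, make coordinate $Y$ Bernoulli$(1/4)$, and make the other free coordinates fair and independent.

Put $h_0=(K-2)\log2+h(1/4)$. This test channel shows $R(\mu_\theta,d)\le H(\mu_\theta)-h_0$. By concavity of $h$, every code has $H(X^n|\phi(X^n))\le nh_0$, and so $\E L\ge H(X^n)-nh_0$. Averaging over $\Theta$ gives $nr_n\ge I(\Theta;X^n)$.

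A picked coordinate has mean $1/2-1/(4m)$, and the others have mean $1/2$. By Hoeffding's inequality, thresholding the empirical means recovers $\Theta$ with error probability at most $Ke^{-n/(32m^2)}\le1/K$. Fano's inequality gives $I(\Theta;X^n)\ge\frac14m\log K-\log2$. Hence $r_n\ge c\sqrt{\log K/n}$ for an absolute constant $c>0$.

\end{document}
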